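# The Verlinde formula for $\mathbf{PGL}_p$ without Prym varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $M_r^d$ be the moduli space of semi-stable vector bundles of rank $r$ and fixed determinant of degree $d$ on a curve of genus $g\ge2$. The Verlinde formula counts the sections of the powers $\mathcal D^k$ of the determinant bundle on this space. Beauville [B2] proved its analogue for $\mathbf{PGL}_r$ when $r$ is prime. The components of the moduli space are then the quotients of the $M_r^d$ by the group $J_r$ of $r$-torsion line bundles, and the heart of his theorem is the equality

$$\operatorname{Tr}\bigl(\alpha\mid H^0(M_r^d,\mathcal D^k)\bigr)=\Bigl(\frac kr+1\Bigr)^{(r-1)(g-1)}\qquad\text{for }\alpha\in J_r,\ \alpha\ne0 .$$

This note gives a simpler proof of the theorem, for every $d$ and every level $k\ge0$ at which $\mathcal D^k$ descends to the quotient (Proposition 3.2).

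The proof in [B2] evaluates the Lefschetz formula term by term. It rests on the work of Narasimhan and Ramanan [N-R], which identifies the fixed locus of $\alpha$ with a Prym variety and supplies the contribution of its normal bundle and the degree of its polarization. The same route is followed by Andersen and Masbaum [A-M] in rank 2, and by Oprea [O] for torsion points of odd order dividing the rank. The case $r=2$, $d=1$ is due to Pantev [P]. A symplectic version for general groups has been derived from a fixed point formula for loop group actions ([A-M-W], see also [M]).

We evaluate none of these terms, and we never identify the fixed locus. A holomorphic 1-form on the curve shows that the sum of the tangent and cotangent bundles of the moduli space is topologically trivial along that locus, eigenvalue by eigenvalue. This alone forces the trace to be $C\,(k/r+1)^{(r-1)(g-1)}$, with $C$ independent of $k$. Taking $k=0$ gives $C=1$.

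From [B2] we keep the use of the Lefschetz formula, and of the Hecke correspondence in degree $0$. The formula for $\mathbf{SL}_r$ serves, as it does there, only to put the answer in closed form. The last section compares the two proofs and gives the origin of the other ingredients.

## 1. The moduli spaces and their line bundles

**(1.1)** Let $X$ be a smooth connected complex projective curve of genus $g\ge2$, let $p\in X$, and let $r\ge2$. We put
$$N=(r-1)(g-1).$$
For $0\le d<r$, the moduli space $M_r^d$ of semi-stable bundles of rank $r$ and determinant $\mathcal O_X(dp)$ is a normal irreducible projective variety, in which the stable bundles form a dense open set. The group $J_r$ has order $r^{2g}$ and acts by tensor product. The quotients $M^d_{\mathbf{PGL}_r}=M_r^d/J_r$ are the connected components of $M_{\mathbf{PGL}_r}$.

**(1.2)** Put $e=\gcd(r,d)$. By [D-N], the group $\operatorname{Pic}(M_r^d)$ is infinite cyclic, with an ample generator $\mathcal L_d$ described as follows. Let $A$ be any vector bundle on $X$ of rank $r/e$ and degree $(r(g-1)-d)/e$. If a family $\mathcal G$ on $X\times S$ defines a map $S\to M_r^d$, the pull-back of $\mathcal L_d$ is $\bigl(\det R\,\mathrm{pr}_{S*}(\mathcal G\otimes A)\bigr)^{-1}$.

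We fix a level $k=rm$, where $m\ge0$ is an integer, *assumed even if $r$ is even*, and we write $\mathcal D^k=\mathcal L_d^{em}$. These are exactly the non-negative powers of $\mathcal L_d$ which descend to $M^d_{\mathbf{PGL}_r}$ [B-L-S]. The descended bundle is also denoted by $\mathcal D^k$. Descent defines an action of $J_r$ on $H^0(M_r^d,\mathcal D^k)$, whose invariant subspace is $H^0(M^d_{\mathbf{PGL}_r},\mathcal D^k)$.

**(1.3)** Suppose $e=1$ and write $M=M_r^d$. We recall some standard facts ([R], [D-N]). All bundles in $M$ are stable, $M$ is smooth, and $K_M=\mathcal L_d^{-2}$. There is a Poincaré bundle $\mathcal E$ on $X\times M$, unique up to a line bundle from $M$. If $\mathcal A$ is its bundle of traceless endomorphisms, then $T_M=R^1\mathrm{pr}_{M*}\mathcal A$. A subscript $x$ will denote restriction to $\{x\}\times M$.

For $\alpha\in J_r$, uniqueness gives $(1\times\alpha)^*\mathcal E\cong\mathcal E\otimes\alpha\otimes Q$ for some $Q\in\operatorname{Pic}(M)$. Since $\alpha$ acts trivially on $\operatorname{Pic}(M)\cong\mathbf Z$, taking determinants over $\{p\}\times M$ shows that $Q$ is trivial. Thus
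$$(1\times\alpha)^*\mathcal E\cong\mathcal E\otimes\alpha .$$

## 2. The trace of an element of order $r$

A complex vector bundle $V$ with an automorphism of finite order is the direct sum of its eigenbundles $V_\lambda$. We call $V$ *constant* if every $V_\lambda$ is topologically trivial. Equivariant exact sequences of such bundles split topologically, one eigenvalue at a time.

**Lemma 2.1.—** *Let $Z$ be a Fano manifold, $\sigma$ an automorphism of $Z$ of finite order, and $L$ a nef line bundle on $Z$ pulled back from $Z/\langle\sigma\rangle$. Assume that every component $P$ of the fixed locus satisfies:*

(a) *$\dim P=N$, and $(T_Z\oplus T_Z^*)|_P$ is constant;*

(b) *$2c_1(L)=m\,c_1(T_Z)$ in $H^2(P,\mathbf Q)$.*

*Then the trace of $\sigma$ on $H^0(Z,L)$ is $(m+1)^N$.*

*Proof*: Consider the following power series, all with constant term $1$:
$$\varphi_1(x)=\frac{x}{1-\exp(-x)},\qquad \varphi_\lambda(x)=\frac{1-\lambda^{-1}}{1-\lambda^{-1}\exp(-x)}\quad(\lambda\neq1).$$
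For $V=\bigoplus V_\lambda$ put $\tau(V)=\prod_\lambda\prod_x\varphi_\lambda(x)$, where $x$ runs over the Chern roots of $V_\lambda$.

By Kodaira vanishing, $L$ has no higher cohomology. Since $\sigma$ acts trivially on each $L|_P$, the holomorphic Lefschetz formula ([A-S], §4) reads
$$\operatorname{Tr}\bigl(\sigma\mid H^0(Z,L)\bigr)=\sum_P a_P\int_P\tau(T)\,\exp c_1(L).$$
Here $T=T_Z|_P$, and the number $a_P=\prod_{\lambda\ne1}(1-\lambda^{-1})^{-\operatorname{rk}T_\lambda}$ does not depend on $L$.

For every $\lambda$ one has $\varphi_{\lambda^{-1}}(-x)=\exp(-x)\,\varphi_\lambda(x)$. Hence $\tau(T^*)=\exp(-c_1(T))\,\tau(T)$. On the other hand $\tau(T)\,\tau(T^*)=1$ by (a). As $\tau(T)$ has constant term $1$, we get $\tau(T)=\exp\bigl(\tfrac12c_1(T)\bigr)$. By (b), the trace is therefore
$$\sum_P a_P\int_P\exp\Bigl(\frac{m+1}2\,c_1(T)\Bigr)=C\,(m+1)^N,$$
where $C$ depends only on $(Z,\sigma)$. The hypotheses also hold for $\mathcal O_Z$ with $m=0$, and in that case the trace is $1$. So $C=1$. ∎

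**Proposition 2.2.—** *If $d$ is prime to $r$ and $\alpha\in J_r$ has order $r$, the trace of $\alpha$ on $H^0(M_r^d,\mathcal D^k)$ is $(m+1)^N$.*

*Proof*: We apply the lemma to $M=M_r^d$ and $L=\mathcal L_d^m$. Since $K_M=\mathcal L_d^{-2}$, only (a) has to be checked. Let $P$ be a component of the fixed locus. In this proof all bundles are restricted to $P$ or to $X\times P$.

Choose a trivialization of $\alpha^r$. By (1.3) there is an isomorphism $u:\mathcal E\otimes\alpha\to\mathcal E$ on $X\times P$. Its $r$-th iterate is a scalar, because stable bundles are simple and $P$ is compact and connected. We rescale $u$ so that this scalar is $1$.

The vectors $v$ in the total space of $\alpha$ with $v^r=1$ form an étale covering $Y\to X$ of degree $r$. It is *connected*, because $\alpha$ has order $r$. Each $v$ in the fibre $Y_x$ gives an automorphism $u_v=u(\,\cdot\otimes v)$ of $\mathcal E_x$, with $u_v^r=1$ and $u_{\zeta v}=\zeta u_v$ whenever $\zeta^r=1$. Put $\mathcal N_v=\ker(u_v-1)$. The eigenbundle of $u_v$ for $\zeta^{-1}$ is then $\mathcal N_{\zeta v}$, so the eigenbundle decomposition is
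$$\mathcal E_x=\bigoplus_{w\in Y_x}\mathcal N_w .\tag{2.2 a}$$
The $\mathcal N_v$ are the restrictions of a single vector bundle on $Y\times P$, the image of the projector $\frac1r\sum_{j=0}^{r-1}u_v^j$. Since $Y$ is connected, *they are all topologically isomorphic*. In particular they have rank $1$.

Topologically, then, $\mathcal E_x$ is $\mathcal N_v\otimes\mathbf C^r$, and $u_v$ acts through a constant diagonal matrix $D$ with distinct entries. Hence $\mathcal A_x$, with the conjugation by $u_v$, is $P\times\mathfrak{sl}_r$ with the conjugation by $D$. So $\mathcal A_x$ is constant, and its invariant part has rank $r-1$.

Now choose a holomorphic 1-form on $X$ with simple zeros $x_1,\dots,x_{2g-2}$. Multiplication by this form gives an exact sequence
$$0\to\mathcal A\to\mathcal A\otimes K_X\to\bigoplus_i\mathcal A_{x_i}\to0 .$$
Stability gives $\mathrm{pr}_{P*}\mathcal A=0$. Serre duality for the trace form gives $R^1\mathrm{pr}_{P*}(\mathcal A\otimes K_X)=0$ and $\mathrm{pr}_{P*}(\mathcal A\otimes K_X)=T_M^*$. Pushing forward to $P$, we obtain
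$$0\to T_M^*\to\bigoplus_{i=1}^{2g-2}\mathcal A_{x_i}\to T_M\to0 .\tag{2.2 b}$$

This sequence is equivariant. Indeed, the differential of $E\mapsto E\otimes\alpha$ is induced by the identification $\mathcal End(E)=\mathcal End(E\otimes\alpha)$. Along $P$ it is therefore induced by the conjugation by $u$ on $\mathcal A$, which preserves the trace form and commutes with multiplication by the 1-form.

It follows that $T_M\oplus T_M^*$ is constant on $P$. Comparing the ranks of the invariant parts in (2.2 b) gives $2\dim P=(2g-2)(r-1)$. This proves (a). ∎

In degree $0$ the moduli space is singular in general, and we apply the same lemma to a Fano manifold lying above it.

**Proposition 2.3.—** *If $\alpha\in J_r$ has order $r$, the trace of $\alpha$ on $H^0(M_r^0,\mathcal D^k)$ is $(m+1)^N$.*

*Proof*: Let $\mathcal E$ be any Poincaré bundle on $X\times M_r^1$. Let $q:Z\to M_r^1$ be the projective bundle of rank one quotients of $\mathcal E_p$, and $T_q$ its relative tangent bundle. A point of $Z$ is a pair $F\subset E$ with $E\in M_r^1$ and $E/F\cong\mathbf C_p$. A proper subbundle of $F$ has slope $<1/r$, hence degree $\le0$. So $F$ is semi-stable, and we get a morphism $f:Z\to M_r^0$. Tensor product with $\alpha$ acts on $Z$, compatibly with $q$ and $f$.

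The following facts on this Hecke correspondence are well known (see [B-S] and [B-L-S], §10). We include their proof.

**Lemma 2.4.—** *One has $f_*\mathcal O_Z=\mathcal O_{M_r^0}$ and $\det T_q=f^*\mathcal L_0^r\otimes q^*\mathcal L_1^{-1}$, and $Z$ is Fano.*

*Proof*: Let $F\in M_r^0$ be stable. A non-split extension $E$ of $\mathbf C_p$ by $F$ is locally free. It is stable, since a proper subbundle $E'$ satisfies $\deg E'\le\deg(E'\cap F)+1\le0$. So $f^{-1}(F)$ is the image of the projective space of such extensions, hence non-empty and connected. As $M_r^0$ is normal, Stein factorization gives the first assertion.

Let $B$ be a line bundle of degree $g-1$ on $X$, and put $\Lambda=\bigl(\det R\,\mathrm{pr}_*(\mathcal E\otimes B)\bigr)^{-1}$ on $M_r^1$. Apply (1.2) with $A=B$ in degree $0$, and with $A=B^{\oplus(r-1)}\oplus B(-p)$ in degree $1$. The inclusions $F\subset E$ and $E(-p)\subset E$ give
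$$f^*\mathcal L_0=q^*\Lambda\otimes\mathcal O_Z(1),\qquad \mathcal L_1=\Lambda^r\otimes\det\mathcal E_p .$$
The second assertion follows, because $\det T_q=\mathcal O_Z(r)\otimes q^*(\det\mathcal E_p)^{-1}$.

Consequently $K_Z^{-1}=q^*\mathcal L_1\otimes f^*\mathcal L_0^r$. The map $(q,f):Z\to M_r^1\times M_r^0$ is finite, since $f^*\mathcal L_0$ is ample on the fibres of $q$. Hence $K_Z^{-1}$ is ample. ∎

We return to the proposition. The bundle $L=f^*\mathcal D^k$ is nef and comes from $Z/\langle\alpha\rangle$. By Lemma 2.4, $f^*$ is an equivariant isomorphism from $H^0(M_r^0,\mathcal D^k)$ onto $H^0(Z,L)$. It remains to check (a) and (b) on $Z$.

Above a fixed component $P\subset M_r^1$, the element $\alpha$ acts on $Z$ through any of the $u_v$, $v\in Y_p$. By (2.2 a), its fixed locus there consists of the $r$ disjoint sections $P_v\cong P$ defined by the quotients $\mathcal E_p\to\mathcal N_v$. On $P_v$ the bundle
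$$T_q=\bigoplus_{w\in Y_p,\ w\ne v}\mathcal Hom(\mathcal N_w,\mathcal N_v)$$
is constant. Since $T_Z$ is an extension of $q^*T_{M_r^1}$ by $T_q$, condition (a) for $P_v$ follows from condition (a) for $P$, which was proved above. Moreover $c_1(T_q)$ vanishes on $P_v$, so on $P_v$ Lemma 2.4 gives
$$c_1(T_Z)=2\,q^*c_1(\mathcal L_1)=2r\,f^*c_1(\mathcal L_0).$$
As $L=f^*\mathcal L_0^{rm}$, this proves (b). ∎

## 3. The dimension formulas

**(3.1)** Let $T_k$ be the set of matrices $t=\operatorname{diag}(t_1,\dots,t_r)$ in $\mathbf{SL}_r(\mathbf C)$ with distinct entries such that $t^{k+r}$ is a scalar $\zeta(t)$. Put $\Delta(t)=\prod_{i<j}(t_i-t_j)$ and $\varepsilon(t)=(-1)^{r-1}\zeta(t)$. Both $\zeta(t)$ and $\varepsilon(t)$ are $r$-th roots of unity. The Verlinde formula for $\mathbf{SL}_r$ ([B-L], Thm. 9.1, and [B1], Cor. 9.8) states that
$$\dim H^0(M_r^d,\mathcal D^k)=r^{g-1}(k+r)^N\sum_{t\in T_k/\mathfrak S_r}\frac{\chi_d(t)}{|\Delta(t)|^{2g-2}},$$
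where $\chi_d$ is the irreducible character with highest weight $k\varpi_{r-d}$, and $\chi_0=1$.

As observed in [B2], one has $\chi_d(t)=\varepsilon(t)^{-d}$. Indeed, by Weyl's formula $\chi_d(t)\Delta(t)$ is the determinant with rows $(t_1^n,\dots,t_r^n)$, for $n=k+r-1,\dots,k+d$ and then $n=d-1,\dots,0$. Take the factor $\zeta(t)$ out of the first $r-d$ rows and move these rows to the bottom. The exponents become $d-1,\dots,d-r$, and the resulting determinant is $\Delta(t)$ because $\det t=1$. Hence $\chi_d(t)=(-1)^{d(r-d)}\zeta(t)^{r-d}=\varepsilon(t)^{-d}$.

We can now prove Beauville's theorem.

**Proposition 3.2.—** *Let $r$ be prime and $0\le d<r$. Let $k\ge0$ be divisible by $r$, and by $4$ if $r=2$. Then*
$$\begin{aligned}
\dim H^0(M^d_{\mathbf{PGL}_r},\mathcal D^k)&=r^{-2g}\dim H^0(M_r^d,\mathcal D^k)+(1-r^{-2g})\Bigl(\frac kr+1\Bigr)^{(r-1)(g-1)}\\
&=r^{-2g}\Bigl(\frac kr+1\Bigr)^{(r-1)(g-1)}\Bigl(r^{r(g-1)}\sum_{t\in T_k/\mathfrak S_r}\frac{\varepsilon(t)^{-d}}{|\Delta(t)|^{2g-2}}+r^{2g}-1\Bigr).
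\end{aligned}$$

*Proof*: The dimension of the $J_r$-invariant subspace of $H^0(M_r^d,\mathcal D^k)$ is the mean of the traces. Since $r$ is prime, the $r^{2g}-1$ non-zero elements of $J_r$ have order $r$, and $d$ is either prime to $r$ or zero. By Propositions 2.2 and 2.3, each of these elements has trace $(k/r+1)^N$. This gives the first equality. The second follows from (3.1), since $r^{g-1}(k+r)^N=r^{r(g-1)}(k/r+1)^N$. ∎

**Corollary 3.3.—** *Under the same hypotheses, let $T'_k=\{t\in T_k:\varepsilon(t)=1\}$. Then*
$$\dim H^0(M_{\mathbf{PGL}_r},\mathcal D^k)=r^{1-2g}\Bigl(\frac kr+1\Bigr)^{(r-1)(g-1)}\Bigl(r^{r(g-1)}\sum_{t\in T'_k/\mathfrak S_r}\frac1{|\Delta(t)|^{2g-2}}+r^{2g}-1\Bigr).$$

*Proof*: The sum $\sum_{d=0}^{r-1}\varepsilon(t)^{-d}$ equals $r$ if $t\in T'_k$, and $0$ otherwise. ∎

For example, when $g=r=2$ one has $M_2^0=\mathbf P^3$ and $\mathcal L_0=\mathcal O(1)$. For $k=4$, Proposition 3.2 gives $(35+15\cdot3)/16=5$, the classical dimension of the space of Heisenberg-invariant quartics.

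## 4. Relations with earlier proofs

**(4.1)** In the coprime case, [B2] identifies the fixed locus with a Prym variety $P$ carrying a polarization $\theta$. It then uses three computations:

- the normal bundle contributes $r^{-r(g-1)}\exp(r\theta)$;
- the class of $\mathcal L_d|_P$ is $r\theta$;
- $\int_P\theta^N/N!=r^{g-1}$.

In these terms the constant of Lemma 2.1 is $C=r^{-r(g-1)}\cdot r^N\cdot r^{g-1}$, which is indeed $1$. Our argument uses neither the identification nor any of the three factors. It does not even require knowing that the fixed locus is connected or non-empty.

In degree $0$, [B2] normalizes the Poincaré bundle, pushes the problem down to the bundle $\mathsf S^k\mathcal E_p$ on $M_r^1$, lifts $\alpha$ to that bundle, and computes its equivariant Chern character. These steps disappear when one stays on $Z$, where the constant is again determined by $\mathcal O_Z$.

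**(4.2)** The separate ingredients have precedents. The sequence (2.2 b) exists on all of $M$ and is studied by Hitchin [H]. Its consequence for Pontryagin classes goes back to Newstead [N] in rank 2. The identity between $\tau(T)$ and $\tau(T^*)$ is the equivariant form of the classical relation $\mathrm{Todd}=\exp(c_1/2)\,\hat A$. That the eigenbundles in (2.2 a) have the same Chern class is noted in [B2], where it is deduced from the Prym description. Equivariantly trivial normal bundles also simplify the fixed point computation of [A-M-W], which takes place on a product of copies of a compact group. The contribution of this note is to use (2.2 b) equivariantly and then normalize at level $0$, so that no description of the fixed locus is needed.
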